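\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Degenerate prescribed curvature equations]{A short proof of $C^{1,1}$ solvability for a class of degenerate prescribed curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jiao and Sun on $C^{1,1}$ graphs with prescribed non-negative $(\eta,n)$-curvature and zero boundary values. The mixed second derivatives on the boundary are estimated by one application of the maximum principle with a logarithmic barrier. The boundary need only have positive mean curvature, which answers a question of Jiao and Sun.
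\end{abstract}

\maketitle

\section{Introduction}

To span a given boundary by a hypersurface with a prescribed curvature function is a nonlinear version of Plateau's problem. For a graph
\[
M_u=\{X=(x,u(x)):x\in\Omega\},\qquad \Omega\subset\mathbb R^n,\quad n\geq2,
\]
it becomes a Dirichlet problem for $u$. Let $\nu$ be the upward unit normal of $M_u$, $g$ and $h$ its fundamental forms, $\kappa_i$ its principal curvatures and $H=\sum\kappa_i$. The tensor $\eta=Hg-h$ has eigenvalues $\lambda_i=H-\kappa_i$. Their product $K_\eta=\lambda_1\cdots\lambda_n$ is the $(\eta,n)$-curvature, and it is elliptic in the cone
\[
\Gamma=\{\kappa\in\mathbb R^n:\lambda_1,\dots,\lambda_n>0\}.
\]
We consider the problem
\begin{equation}\label{eq}
K_\eta[M_u]=\psi(X,\nu)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\p\Omega,
\end{equation}
where $\psi\geq0$ may vanish.

A $C^{1,1}$ function is \emph{admissible} if $\kappa\in\ol\Gamma$ almost everywhere. An admissible function is a \emph{subsolution} if $K_\eta\geq\psi$ almost everywhere, and a \emph{supersolution} if $K_\eta\leq\psi$ almost everywhere. We write $\kappa^b_1,\dots,\kappa^b_{n-1}$ for the principal curvatures of $\p\Omega$, and $H^b$ for their sum.

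\begin{theorem}\label{main}
Let $\Omega$ be a bounded domain with $\p\Omega\in C^{2,1}$ and $H^b>0$. Let $\psi=\psi(x,z,\nu)\geq0$ satisfy $\psi_z\geq0$ and
\[
\psi^{1/(n-1)}\in C^{1,1}(\mathbb R^n\times\mathbb R\times\mathbb S^n).
\]
If some subsolution $\ul u\in C^{1,1}(\ol\Omega)$ vanishes on $\p\Omega$, then \eqref{eq} has exactly one admissible solution in $C^{1,1}(\ol\Omega)$.
\end{theorem}

The solution is obtained as a limit of solutions of non-degenerate problems.

\begin{theorem}\label{smooth}
Let $\Omega$ be a smooth bounded domain with $H^b>0$. Let $\psi\in C^\infty(\ol\Omega\times\mathbb R\times\mathbb S^n)$ satisfy $\psi>0$ and $\psi_z\geq0$. If some subsolution $\ul u\in C^{1,1}(\ol\Omega)$ vanishes on $\p\Omega$, then \eqref{eq} has exactly one admissible solution in $C^\infty(\ol\Omega)$.
\end{theorem}

Under stronger hypotheses, both theorems are due to Jiao and Sun \cite{JS}. Their work builds on the non-degenerate theory of Caffarelli-Nirenberg-Spruck \cite{CNS} and Ivochkina \cite{Iv}, the curvature estimates of Chu-Jiao \cite{CJ}, and the treatment of degenerate $\sigma_k$ curvature equations by Jiao-Wang \cite{JW}. The exponent $1/(n-1)$ is the one used by Guan-Trudinger-Wang \cite{GTW} for the Monge-Amp\`ere equation. Later, Dong \cite{Dong} treated non-degenerate equations for $p$-convex graphs over strictly convex domains, and Chen-Tu-Xiang \cite{CTX} treated $(\sigma_k/\sigma_l)(\lambda)$ with $k<n$. Both papers use Ivochkina's method at the boundary, as does \cite{JS}.

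We compare the hypotheses. In \cite{JS} the boundary has positive curvature if $n=2$. If $n\geq3$, it is uniformly $2$-convex, that is, $(\kappa^b,K)$ lies in the G\r{a}rding cone $\Gamma_3\subset\Gamma$ for some $K$. Either condition implies $H^b>0$, so Theorem \ref{main} contains the main theorem of \cite{JS}. Jiao and Sun asked whether $(\kappa^b,K)\in\Gamma$ suffices for the boundary estimates. This holds for some $K$ exactly when $H^b>0$, so the answer is yes. By \eqref{etann} below, $H^b>0$ is also necessary in Theorem \ref{smooth}. The lower bound $\psi\geq\ul\psi(x,z)$ assumed in \cite{JS} is not needed.

The main difficulty is the mixed tangential-normal estimate. In \cite{JS} it rests on a differential inequality proved in four cases (Lemma 5.3 there), followed by a local barrier argument in three further cases. Here both case analyses disappear, for the following reasons.

First, we work on the hypersurface and normalize the linearized operator to have trace $n-1$. One elementary fact, Lemma \ref{alg}, then controls the error terms in both the global and the boundary estimates. In particular, derivatives of $\psi$ in $\nu$ are merely error terms.

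Second, our test function vanishes on all of $\p\Omega$, so no localization is needed. We compare it with $\beta^{-1}\log(1+Rb)$, where $b$ is the height of $M_u$ above an explicit admissible graph. The concavity of the logarithm absorbs all quadratic gradient terms, and the single large parameter $R$ forces $H$ to be large at a contact point.

Several ingredients are borrowed. The test function of Section 5 is a global form of Ivochkina's \cite{Iv}. The logarithmic barrier is the classical one for boundary gradient estimates \cite[Chapter 14]{GT}, and the height above a subsolution was used as a barrier by Guan-Spruck \cite{GS}. That a critical point equation can force $H$ to be large is used in one of the cases of \cite{JS}. The alternative in the proof of Lemma \ref{alg} is a variant of that in \cite{CJ,JS}, and its last assertion is akin to an inequality of B.~Guan \cite{Guan}. The test functions of Sections 3 and 4, for $n\geq3$, are those of \cite{JS,JW}, and go back to \cite{CNS}. No estimate from these papers is assumed. We also give the proofs of uniqueness and of the approximation step, which are not written out in \cite{JS}.

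Section 2 contains the preliminaries and Section 3 the $C^1$ estimates. Second derivatives are estimated globally in Section 4 and on the boundary in Section 5, which ends with the proofs of the two theorems.

\section{Preliminaries}

We write $D$ for Euclidean derivatives and $\nabla,\Delta$ for those of $M_u$. Functions on $\Omega$ are also regarded as functions on $M_u$. Put $E=(0,\dots,0,1)$ and $v=\langle\nu,E\rangle=(1+|Du|^2)^{-1/2}$, so that $h=vD^2u$ and $\nabla u=E-v\nu$. In an orthonormal frame, $\nabla_kh_{ij}$ is symmetric, and the formulas of Gauss, Weingarten and Simons read
\begin{gather*}
\nabla_{ij}X=h_{ij}\nu,\qquad \nabla_i\nu=-h_{ij}e_j,\\
\Delta h_{ij}=\nabla_{ij}H+Hh_{ik}h_{kj}-|h|^2h_{ij}.
\end{gather*}
Let $d=\operatorname{dist}(\cdot,\p\Omega)$, $\Omega_\delta=\{x\in\Omega:d<\delta\}$ and $\phi=\psi^{1/(n-1)}$.

Except in Lemma \ref{comp} and the final two proofs, $\Omega$ and $\psi$ are as in Theorem \ref{smooth}, and $u\in C^\infty(\ol\Omega)$ is an admissible solution of \eqref{eq}. Positive constants $C,c$, and the constants in $O(\cdot)$, depend only on $n$ and on bounds for the following data:
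\begin{itemize}
\item $\sup_\Omega|x|$, $1/\min H^b$, and the $C^3$ norm of $d$ on a collar of given width;
\item $m_0=1+\sup|u|$ and $\sup_{\p\Omega}|Du|$;
\item $\|\phi\|_{C^2}$ and $\|\psi^{1/n}\|_{C^1}$ on $\ol\Omega\times[-m_0,0]\times\mathbb S^n$.
\end{itemize}
In particular, they do not depend on $\inf\psi$.

At a given point we use a principal frame with $\kappa_1\geq\dots\geq\kappa_n$. Then $0<\lambda_1\leq\dots\leq\lambda_n$, $0<\kappa_1<H$ and $|h|\leq CH$. Let $(\eta^{ij})=\eta^{-1}$ and define
\[
\tau=\Big(\sum_i\frac1{\lambda_i}\Big)^{-1},\qquad \theta=\frac\tau\phi,\qquad a^{ij}=\delta_{ij}-\tau\eta^{ij},\qquad L=a^{ij}\nabla_{ij}.
\]
The numbers $\mu_i=\tau/\lambda_i$ decrease with $i$ and have sum $1$. The eigenvalues $a_i=1-\mu_i$ of $(a^{ij})$ therefore satisfy
\begin{equation}\label{ai}
0<a_i<1,\qquad \sum a_i=n-1,\qquad a_i\geq\tfrac12\ \text{ for }i\geq2.
\end{equation}
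Also $\tau\leq\lambda_1\leq\psi^{1/n}$. We write $|Y|_a^2=a^{ij}Y_iY_j$ and $S=(\sum a_i\kappa_i^2)^{1/2}$.

For any symmetric tensor $k$,
\begin{equation}\label{trace}
a^{ij}k_{ij}=\tau\eta^{ij}\big((\tr k)\delta_{ij}-k_{ij}\big)=\sum_j\mu_j\sum_{i\neq j}k_{ii}.
\end{equation}
Hence $a^{ij}h_{ij}=n\tau$ and $a^{ij}\nabla_sh_{ij}=\tau\nabla_s\log\psi=(n-1)\theta\nabla_s\phi$. It follows that
\begin{equation}\label{LX}
LX=n\tau\nu,\qquad L\nu=-S^2\nu-\tau\nabla\log\psi.
\end{equation}
Where $H\geq1$, the last term is $O(\theta H)$.

\begin{lemma}\label{alg}
Where $H\geq1$,
\begin{gather}
\theta\leq CH^{-1/(n-1)},\qquad \theta H\leq C\big(H^{-1/(n-1)}S+H^{2-n}\big),\label{theta}\\
S^2\leq C\Big(1+\sum_{i\neq k}a_i\kappa_i^2\Big)\quad\text{for every }k.\label{omit}
\end{gather}
\end{lemma}

\begin{proof}
Since $\sum\lambda_i=(n-1)H$, we have $\lambda_n\geq H/2$. Together with $\tau^{n-1}\lambda_n\leq\psi$, this gives the first inequality. For $k\geq2$, \eqref{omit} follows from \eqref{ai}, because $\kappa_k=\lambda_1-\sum_{i\neq1,k}\kappa_i$ and $0<\lambda_1\leq C$. It remains to bound $\theta H$ and $a_1\kappa_1^2$.

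If $\kappa_2\geq H/2$, then $a_1\kappa_1^2\leq H^2\leq8a_2\kappa_2^2\leq 8S^2$, and both bounds follow. Otherwise $\lambda_i>H/2$ for all $i\geq2$, so $\tau\leq\lambda_1\leq\phi^{n-1}(2/H)^{n-1}$. Then $\theta\leq CH^{1-n}$ and $a_1=\sum_{i\geq2}\tau/\lambda_i\leq CH^{-n}$, whence $a_1\kappa_1^2\leq C$.
\end{proof}

Next we prove a comparison principle that allows $\psi$ to vanish. For a symmetric matrix $r$ and $p\in\mathbb R^n$, let $\kappa(r,p)$ be the eigenvalues of $r$ relative to $g(p)=I+pp^T$. Call $r$ admissible at $p$ if $\kappa(r,p)\in\ol\Gamma$, and then set $G(r,p)=K_\eta(\kappa(r,p))^{1/n}$. Our equation becomes
\[
G(D^2u,Du)=\Psi(x,u,Du),\qquad \Psi=(1+|p|^2)^{1/2}\psi^{1/n}.
\]
Minkowski's determinant inequality shows that $G$ is superadditive and concave in $r$. Moreover $\prod\lambda_i\geq\prod\kappa_i$ when all $\kappa_i\geq0$. Thus, if $r$ is admissible at $p$ and $r'\geq0$, then $r+r'$ is admissible at $p$ and
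\begin{equation}\label{mink}
G(r+r',p)\geq G(r,p)+\Big(\frac{\det r'}{1+|p|^2}\Big)^{1/n}.
\end{equation}
The perturbation below adapts a device familiar for Monge-Amp\`ere equations; compare \cite{IL}.

\begin{lemma}\label{comp}
Let $U$ be bounded and open. Suppose that $\psi\geq0$ is non-decreasing in $z$ and that $\psi^{1/n}$ is locally Lipschitz on $\ol U\times\mathbb R\times\mathbb S^n$. Let $u_1\in C^{1,1}(\ol U)$ be a subsolution.

{\rm(i)} For small $t>0$ there are admissible $u^t\leq u_1$, tending to $u_1$ in $C^1(\ol U)$ as $t\to0$, with $G(D^2u^t,Du^t)\geq\Psi(x,u^t,Du^t)+t$ almost everywhere.

{\rm(ii)} If $u_2\in C^{1,1}(\ol U)$ is a supersolution and $u_1\leq u_2$ on $\p U$, then $u_1\leq u_2$ in $U$.
\end{lemma}

\begin{proof}
(i) Translate so that $|x|\geq1$ on $U$. Put $\zeta=e^{N|x|^2/2}$ and $u^t=u_1+t(\zeta-\max_{\ol U}\zeta)$. Write
\[
p=Du_1,\quad r=D^2u_1,\quad q=D\zeta,\quad \xi=rg(p)^{-1}p,\quad P=I+tq\,p^Tg(p)^{-1}.
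\]
Then, with errors depending on $N$,
\[
Pg(p)P^T=g(p+tq)+O(t^2),\qquad PrP^T=r+t(q\xi^T+\xi q^T)+O(t^2).
\]
Relative eigenvalues are invariant under simultaneous congruence. So for a suitable $C_N$, the matrix $\tilde r=r+t(q\xi^T+\xi q^T)+C_Nt^2I$ satisfies $\kappa_i(\tilde r,p+tq)\geq\kappa_i(r,p)$ for all $i$.

Now $D^2\zeta=N\zeta I+qq^T/\zeta$. If $N\geq4\sup|\xi|^2$, then
\[
q\xi^T+\xi q^T\leq\frac{qq^T}{2\zeta}+2\zeta\xi\xi^T\leq\frac12D^2\zeta,
\]
and so $D^2u^t\geq\tilde r+\frac t4D^2\zeta$ for small $t$. Since $\det D^2\zeta\geq N(N\zeta)^n$ and $|q|\leq CN\zeta$, \eqref{mink} shows that $u^t$ is admissible and
\[
G(D^2u^t,Du^t)-\Psi(x,u^t,Du^t)\geq tN\zeta\,(cN^{1/n}-C).
\]
Here $c$ and $C$ are independent of $N$ as long as $t|q|\leq1$. Fix $N$ large.

(ii) Otherwise $u^t-u_2$ has a positive maximum at some $x_0\in U$, for a small $t$. We use the maximum principle of Bony and Jensen \cite[Lemma A.3]{CIL}: a local maximum point of a $C^{1,1}$ function is a limit of points, outside any given null set, at which the Hessian is at most $o(1)I$. Along a subsequence of these points, $D^2u^t\to r_1$ and $D^2u_2\to r_2$, where $r_1\leq r_2$ are admissible at $p=Du^t(x_0)=Du_2(x_0)$. Hence, at $x_0$,
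\[
\Psi(x_0,u^t,p)+t\leq G(r_1,p)\leq G(r_2,p)\leq\Psi(x_0,u_2,p).
\]
This is impossible, since $u^t(x_0)>u_2(x_0)$.
\end{proof}

The next function serves as a barrier for both first and second derivatives.

\begin{lemma}\label{bar}
Given $K\geq1$ and $\Lambda>0$, there is $\delta>0$, depending only on $K$, $\Lambda$ and the data of $\Omega$, such that
\[
\omega=K\big(d^2/\delta-3d\big)
\]
has the following properties on $\ol\Omega_\delta$: its graph satisfies $\lambda_i\geq c$ for all $i$ and $K_\eta\geq\Lambda$, and the eigenvalues of $D^2\omega$ lie in $\Gamma$.
\end{lemma}

\begin{proof}
We have $D\omega=-mDd$ with $K\leq m\leq3K$. The principal curvatures $k_\alpha$ of the level sets of $d$ are bounded, and $\sum k_\alpha\geq\min H^b$. The eigenvalues of $D^2\omega$ are $mk_\alpha$ and $2K/\delta$. The principal curvatures of the graph are
\[
\frac{mk_\alpha}{(1+m^2)^{1/2}}\quad(\alpha<n),\qquad \frac{2K}{\delta(1+m^2)^{3/2}}.
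\]
In both lists the first $n-1$ entries are bounded and have sum at least $\min H^b/\sqrt2$, while the last entry tends to infinity as $\delta\to0$.
\end{proof}

\section{$C^1$ estimates}

\begin{lemma}\label{C0}
Let $K\geq1$ and $\Lambda\geq\max\psi(\cdot,0,\cdot)$, and take $\delta$ from Lemma \ref{bar}. Suppose that there is a subsolution $\ul u\in C^{1,1}(\ol\Omega)$ with
\begin{equation}\label{sub}
-K(d+\delta)\leq\ul u\leq0\quad\text{in }\Omega.
\end{equation}
Then $\ul u\leq u\leq0$ in $\Omega$, and $|Du|\leq3K$ on $\p\Omega$.
\end{lemma}

\begin{proof}
The function $0$ is a supersolution, so Lemma \ref{comp} gives $\ul u\leq u\leq0$. In $\Omega_\delta$ the function $\omega$ is a subsolution, and $\omega=-2K\delta\leq u$ where $d=\delta$. Hence $-3Kd\leq\omega\leq u\leq0$ in $\Omega_\delta$.
\end{proof}

\begin{theorem}\label{C1}
We have $|Du|\leq C$ in $\Omega$.
\end{theorem}

\begin{proof}
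Suppose that $Q=Bu-\log v$, where $B>0$, has its maximum at an interior point with $\nabla u\neq0$. There
\[
-h(\nabla u)=\nabla v=Bv\nabla u,
\]
so $\nabla u$ is a principal direction with negative curvature. It is thus orthogonal to $e_1$, and $|\nabla u|_a^2\geq\frac12|\nabla u|^2$. The derivative of $X$ along $\nabla u$ is $E-v\nu$, and that of $\nu$ is $Bv\nabla u$. Since $\psi_z\geq0$, we get $\langle\nabla\psi^{1/n},\nabla u\rangle\geq-C(1+B)v$. By \eqref{LX} and $\tau\leq\psi^{1/n}$,
\[
0\geq LQ\geq B^2|\nabla u|_a^2+\frac\tau v\langle\nabla\log\psi,\nabla u\rangle\geq\frac{B^2}2|\nabla u|^2-C(1+B).
\]
For large $B$ this gives $v^2=1-|\nabla u|^2\geq\frac12$. So $Q\leq C$ wherever its maximum lies.
\end{proof}

\section{Global estimates for second order derivatives}

\begin{theorem}\label{global}
We have $\max_{\ol\Omega}H\leq C(1+\max_{\p\Omega}H)$.
\end{theorem}

\begin{proof}
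We work at points where $H\geq1$. Simons' identity gives
\begin{equation}\label{LH}
LH\geq a^{ij}\Delta h_{ij}-HS^2.
\end{equation}
Since $\Delta X=H\nu$ and $\Delta\nu=-\nabla H-|h|^2\nu$, the chain rule gives
\begin{equation}\label{phi}
|\nabla\phi|\leq CH,\qquad \Delta\phi\geq-C(H^2+|\nabla H|).
\end{equation}

\emph{The case $n\geq3$.} Fix $s$ and put $t_i=\nabla_s\eta_{ii}/\lambda_i$ and $\ell=\nabla_s\phi/\phi$. Then $\sum t_i=(n-1)\ell$, and the mean of the $t_i$ with weights $\lambda_i$ is $\nabla_sH/H$. Therefore
\[
\sum t_i^2-(n-1)\ell^2=\sum(t_i-\ell)^2-\ell^2\geq\Big(\frac{\nabla_sH}H-\ell\Big)^2-\ell^2\geq-2\ell\,\frac{\nabla_sH}H.
\]
(This line takes the place of the inequality of Guan-Li-Li \cite{GLL} used in \cite{JS}.) Apply $\Delta$ to $\log\det\eta=(n-1)\log\phi$ and use \eqref{trace} and \eqref{phi}:
\begin{align*}
a^{ij}\Delta h_{ij}&=\tau\Big((n-1)\frac{\Delta\phi}\phi-(n-1)\frac{|\nabla\phi|^2}{\phi^2}+\sum_{i,j,s}\frac{(\nabla_s\eta_{ij})^2}{\lambda_i\lambda_j}\Big)\\
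&\geq(n-1)\theta\Delta\phi-2\theta\frac{\langle\nabla\phi,\nabla H\rangle}H\geq-C\theta(H^2+|\nabla H|).
\end{align*}

Let $2v_0=\min v$. Suppose that
\[
Q=\log H-\log(v-v_0)+\frac\varepsilon2|X|^2,\qquad 0<\varepsilon<1,
\]
has its maximum at an interior point with $H\geq1$. There $\nabla H/H=\nabla v/(v-v_0)+O(\varepsilon)$. Since $|\nabla v|_a\leq S$, we obtain
\[
|\nabla H|\leq CH^2,\qquad \frac{|\nabla H|_a^2}{H^2}\leq\frac{|\nabla v|_a^2}{(v-v_0)^2}+C\varepsilon S+C\varepsilon^2.
\]
By \eqref{LX}, \eqref{LH} and $\tau\leq C\theta$,
\[
0\geq LQ\geq\frac{v_0}{v-v_0}S^2+(n-1)\varepsilon-C\varepsilon S-C\varepsilon^2-C\theta H.
\]
Fixing $\varepsilon$ small, we find $1+S^2\leq C\theta H$. As $n\geq3$, \eqref{theta} gives $\theta H\leq CH^{-1/(n-1)}(1+S)$. Hence $H\leq C$ at this point, and the estimate follows.

\emph{The case $n=2$.} Now $\det h=\psi=\phi$, $a_1=\kappa_2/H$, $a_2=\kappa_1/H$ and $S^2=\psi$. We use a Pogorelov type computation, writing $h_{ijs}=\nabla_sh_{ij}$ and $H_s=\nabla_sH$.

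Suppose that $\log H+\frac A2|X|^2$ has its maximum at an interior point with $H\geq A$, where $A$ is large. The constants below do not depend on $A$. At this point $|\nabla H|\leq CAH\leq CH^2$, $\kappa_2\leq C/H$ and $\kappa_1-\kappa_2\geq H/2$. Differentiating the equation once gives
\[
(\kappa_1-\kappa_2)h_{22s}=\nabla_s\psi-\kappa_2H_s=O(H).
\]
Thus $h_{22s}=O(1)$ and $h_{11s}=H_s+O(1)$. Differentiating twice, and using \eqref{LH}, \eqref{phi} and $h_{121}=h_{112}$, we get
\[
H\,LH\geq\Delta\psi+2\sum_s(h_{12s}^2-h_{11s}h_{22s})-H^2\psi\geq2H_2^2-CH^2.
\]
On the other hand, $|\nabla H|_a^2\leq H_2^2+CH^{-2}H_1^2\leq H_2^2+CH^2$. So $L\log H\geq-C$. Since $\frac12L|X|^2\geq1-C/H\geq\frac12$, we obtain $0\geq A/2-C$. This is false once $A$ is fixed large enough, and the estimate follows.
\end{proof}

\section{Boundary estimates for second order derivatives}

\begin{theorem}\label{bdry}
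Suppose that $d(y)\geq\sigma$ and $\psi(y,0,E)\geq\sigma$ for some $y\in\Omega$ and $\sigma>0$. Then $H\leq C$ on $\p\Omega$, where $C$ depends also on $\sigma$.
\end{theorem}

Take $\delta$ and $\omega$ from Lemma \ref{bar} with $K=1+\sup|Du|$ and $\Lambda=1$. For a unit vector $\xi\in\mathbb R^n$, define on $\ol\Omega_\delta$
\[
V=\mathcal P\,Du,\qquad W=|V|^2+\xi\cdot V,\qquad b=u-\omega,
\]
where $\mathcal P=I-Dd\otimes Dd$. All three vanish on $\p\Omega$. Since $1\leq Db\cdot Dd\leq4K$,
\begin{equation}\label{b}
d\leq b\leq4Kd,\qquad |\nabla b|\geq c.
\end{equation}

\begin{lemma}\label{LW}
Where $H\geq1$, we have $LW\geq-C_1(1+|\nabla W|_a^2)$.
\end{lemma}

\begin{proof}
Put $\tilde L=L+2a^{ij}\nabla_i(\log v)\nabla_j$, so that $\tilde L(f/v)=(vLf-fLv)/v^2$ for any $f$. Apply this to $u_l=-\nu_l/v$. The terms containing $S^2$ in \eqref{LX} cancel, and \eqref{theta} gives
\[
\tilde Lu_l=O(\theta H)=O(1+S).
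\]
Moreover $|\nabla u_l|_a+|\nabla v|_a\leq CS$, and $L\mathcal P=O(1)$ by \eqref{LX}. Hence $\tilde LV=O(1+S)$.

We claim that $|\nabla V|_a^2\geq cS^2-C$. Let $\bar e_i$ be the horizontal part of $e_i$, so that $\nabla_iV=\mathcal PD^2u\,\bar e_i+O(1)$. A vector $T\perp Dd$ lifts to the tangent vector $\tilde T=(T,T\cdot Du)$, and
\[
T\cdot D^2u\,\bar e_i=v^{-1}\kappa_i\langle\tilde T,e_i\rangle,\qquad |\tilde T|\geq|T|.
\]
These lifts fill the hyperplane of $TM_u$ orthogonal to $\mathbf n=\nabla d/|\nabla d|$. Therefore
\[
|\mathcal PD^2u\,\bar e_i|^2\geq\kappa_i^2\big(1-\langle e_i,\mathbf n\rangle^2\big).
\]
At most one index has $\langle e_i,\mathbf n\rangle^2>\frac12$, so the claim follows from \eqref{omit}.

Now $\tilde LW=2|\nabla V|_a^2+(2V+\xi)\cdot\tilde LV$. Consequently
\[
LW\geq cS^2-C(1+S)-CS|\nabla W|_a\geq-C_1(1+|\nabla W|_a^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lb}
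There are positive constants $c_0$, $C_2$ and $H_0\geq1$ such that $Lb\leq-c_0+C_2|\nabla b|_a^2$ where $H\geq H_0$.
\end{lemma}

\begin{proof}
The function $b$ is the restriction to $M_u$ of $\hat b(x,z)=z-\omega(x)$. Note that $D\hat b$ is normal to the graph of $\omega$ and that $|D\hat b|\geq1$. Let $\Pi\subset\mathbb R^{n+1}$ be a subspace of dimension $n-1$, and let $(D\hat b)^\Pi$ be the projection of $D\hat b$ onto it.

If $(D\hat b)^\Pi=0$, then $\Pi$ is tangent to the graph of $\omega$. In this case $-\tr_\Pi D^2\hat b$ is $|D\hat b|$ times the trace over $\Pi$ of the second fundamental form of that graph. This trace is at least the smallest $\lambda_i$ of the graph, so $\tr_\Pi D^2\hat b\leq-3c_0$ by Lemma \ref{bar}. A general $\Pi$ is brought to this position by a rotation through an angle at most $\frac\pi2|(D\hat b)^\Pi|$. Hence, for every $\Pi$,
\[
\tr_\Pi D^2\hat b\leq-3c_0+C|(D\hat b)^\Pi|\leq-2c_0+C_2|(D\hat b)^\Pi|^2.
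\]
Take $\Pi=\operatorname{span}\{e_i:i\neq j\}$, multiply by $\mu_j$ and sum over $j$. By \eqref{trace} and \eqref{LX},
\[
Lb=a^{ij}D^2\hat b(e_i,e_j)+n\tau\langle D\hat b,\nu\rangle\leq-2c_0+C_2|\nabla b|_a^2+C\tau.
\]
Finally, $\tau\leq CH^{-1/(n-1)}$ by \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
\emph{Mixed derivatives.} Let
\[
\beta=C_1+C_2,\qquad \chi(s)=\beta^{-1}\log(1+Rs),
\]
so that $\chi''=-\beta\chi'^2$. We show that $W\leq\chi(b)$ in $\Omega_\delta$ when $R$ is large.

Otherwise $W-\chi(b)$ has a positive maximum on $\ol\Omega_\delta$. At that point $\chi(b)<\sup W$, so $1+Rb\leq C$ with $C$ independent of $R$. Thus $\chi'\geq cR$ and $0<d\leq C/R$, and the point is interior. There $\nabla W=\chi'\nabla b$. As $|\nabla W|\leq C(1+H)$ and $|\nabla b|\geq c$, we have $H\geq H_0$ for large $R$. The two lemmas now give
\[
0\geq L\big(W-\chi(b)\big)\geq c_0\chi'-C_1+\big(\beta\chi'^2-C_1\chi'^2-C_2\chi'\big)|\nabla b|_a^2.
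\]
The right side is positive for large $R$, a contradiction.

By \eqref{b} it follows that $\xi\cdot V\leq Cd$ for every unit vector $\xi$, that is, $|V|\leq Cd$. At a boundary point, choose coordinates in which the $x_n$-axis is the inner normal and the other axes are principal directions of $\p\Omega$. There $\p_nV_\alpha=u_{\alpha n}$, so
\begin{equation}\label{mixed}
|u_{\alpha n}|\leq C\qquad(\alpha<n).
\end{equation}

\emph{A lower bound for $|Du|$.} As in \cite{JS,JW}, we need $|Du|\geq c$ on $\p\Omega$. For small $\varepsilon$, depending on $\sigma$ and the data, $\varepsilon(|x-y|^2-\varepsilon^2)$ is a supersolution in $B_\varepsilon(y)\subset\Omega$. Lemma \ref{comp} gives $u\leq-\varepsilon^3/2$ on $B_{\varepsilon/2}(y)$.

Since $H>0$, we have $g^{ij}u_{ij}>0$, and $(g^{ij})=g(Du)^{-1}$ is uniformly elliptic. Fix $s\leq\varepsilon/3$ with $3s$ less than the width of the collar. Suppose that $d(y')\geq3s$ and $u\leq-c$ on $B_s(y')$. Hopf's barrier $c(e^{-9Ns^2}-e^{-N|x-y'|^2})$, with $N$ large, then gives
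\[
u\leq-c'\,(3s-|x-y'|)\quad\text{in }B_{3s}(y').
\]
So the step can be repeated at any centre in $\{d\geq3s\}$ within distance $s$ of $y'$. The set $\{d\geq3s\}$ is connected and bounded. Starting from $y$, a bounded number of steps therefore reaches a ball $B_{3s}(y')$ touching $\p\Omega$ at any given point. At that point $|Du|\geq c$.

\emph{The double normal derivative.} In the coordinates above, $u_\alpha=0$ and $u_n=-|Du|$. Differentiating the boundary condition twice gives $u_{\alpha\beta}=|Du|\kappa^b_\alpha\delta_{\alpha\beta}$. Use the orthonormal frame of $M_u$ obtained by lifting and normalizing the coordinate vectors. The entries $h_{\alpha\beta}$ are bounded, and so are the $h_{\alpha n}$ by \eqref{mixed}. Furthermore,
\begin{equation}\label{etann}
\eta_{nn}=\sum_{\alpha<n}h_{\alpha\alpha}=v|Du|H^b,
\end{equation}
so $c\leq\eta_{nn}\leq C$. Since $\eta_{\alpha\beta}=H\delta_{\alpha\beta}+O(1)$ and $\eta_{\alpha n}=O(1)$, for $H\geq1$ we get
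\[
\psi=\det\eta=\eta_{nn}H^{n-1}+O(H^{n-2}).
\]
Hence $H\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Uniqueness is Lemma \ref{comp}. We prove existence assuming only that $\ul u$ is as in Lemma \ref{C0}. A subsolution vanishing on $\p\Omega$ has this property, since $-Kd\leq\ul u\leq0$ for some $K$.

Choose $R_0$ with $\ol\Omega\subset B_{R_0}(0)$, and put $\omega_0=K\delta(|x|^2/R_0^2-1)$. Then $\omega_0<\omega$ on $\p\Omega$, and $\omega_0>\omega$ where $d=\delta$. A regularized maximum of $\omega$ and $\omega_0$, continued by $\omega_0$, is therefore a function $\rho\in C^\infty(\ol\Omega)$ vanishing on $\p\Omega$. Its Hessian is a convex combination of $D^2\omega$ and $D^2\omega_0$ plus a non-negative matrix, so its eigenvalues lie in $\Gamma$.

For small $\varepsilon$, the graph of $\varepsilon\rho$ thus has $\kappa\in\Gamma$. Its curvature $\psi^0(x)=K_\eta[M_{\varepsilon\rho}]$ satisfies $0<\psi^0\leq\psi$ for $\min\ul u\leq z\leq0$. Consider \eqref{eq} with the right sides
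\[
\psi^s=(1-s)\psi^0+s\psi,\qquad 0\leq s\leq1.
\]
For $s=0$ it is solved by $\varepsilon\rho$. The set of $s$ for which it has a smooth admissible solution is open, because $\psi^s_z\geq0$ makes the linearized problem invertible.

For every $s$ the function $\ul u$ is a subsolution. So Lemma \ref{C0} and Theorems \ref{C1}, \ref{global} and \ref{bdry} bound the solutions in $C^2(\ol\Omega)$, uniformly in $s$. As $\psi^s$ has a positive lower bound, $\kappa$ stays in a compact subset of $\Gamma$. For smooth, uniformly elliptic equations that are concave in $D^2u$, with smooth boundary data, a $C^2(\ol\Omega)$ bound implies a $C^{2,\alpha}(\ol\Omega)$ bound; this is the Evans-Krylov theorem \cite[Chapter 17]{GT}. Schauder theory bounds the higher derivatives. Hence the set of solvable $s$ is also closed, and it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\phi\geq0$ is $C^{1,1}$, Taylor's formula gives $|D\phi|^2\leq C\phi$ on compact sets. Where $\phi>0$ it follows that
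\begin{equation}\label{lip}
|D\psi^{1/n}|\leq C\phi^{1/2-1/n}\leq C.
\end{equation}
So Lemma \ref{comp} applies and gives uniqueness. If $\psi(\cdot,0,E)\equiv0$ in $\Omega$, then $u=0$ is the solution. We may therefore assume that $\psi(y,0,E)>0$ for some $y\in\Omega$.

Superlevel sets of mollifications of the signed distance function give smooth domains $\Omega_j\Subset\Omega$ whose boundaries converge to $\p\Omega$ in $C^2$ and are bounded in $C^3$. Their data, in the sense of Section 2, are bounded uniformly in $j$. Let $\ul u_j$ be the strict subsolution given by Lemma \ref{comp}(i) for $\ul u$ and $t=1/j$.

Mollify $\phi$ by translations in $(x,z)$ and rotations in $\nu$, and add a small positive constant. This gives smooth $\phi_j>0$ that are non-decreasing in $z$, are bounded in $C^2$ on compact sets, and converge locally uniformly to $\phi$. We take $\phi_j$ so close to $\phi$ that $\ul u_j$ is a subsolution for $\psi_j=\phi_j^{n-1}$. The bound \eqref{lip} holds for $\psi_j$, uniformly in $j$.

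Choose $K\geq1$ with $-Kd\leq\ul u\leq0$, and put $\Lambda=1+\max\psi(\cdot,0,\cdot)$, the maximum being over $\ol\Omega\times\mathbb S^n$. The number $\delta$ of Lemma \ref{bar} can be taken independent of $j$. Hence $\ul u_j$ satisfies \eqref{sub} on $\Omega_j$ for large $j$, and the preceding proof yields a smooth solution $u_j$ for $(\Omega_j,\psi_j)$. Lemma \ref{C0} and Theorems \ref{C1}, \ref{global} and \ref{bdry} give $\|u_j\|_{C^2(\ol\Omega_j)}\leq C$, independently of $j$. A subsequence converges in $C^1_{\rm loc}(\Omega)$ to a function $u\in C^{1,1}(\ol\Omega)$ that vanishes on $\p\Omega$.

It remains to check the equation. At almost every $x$, the function $u$ has a second order Taylor polynomial $T$. For $\varepsilon>0$, the functions $u_j-T-\varepsilon|\cdot-x|^2$ have local maxima, and the functions $u_j-T+\varepsilon|\cdot-x|^2$ have local minima, at points tending to $x$. Take limits of $D^2u_j$ at these points, first as $j\to\infty$ and then as $\varepsilon\to0$. We obtain matrices $r_1\leq D^2u(x)\leq r_2$, both admissible at $Du(x)$, with
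\[
G(r_1,Du(x))=G(r_2,Du(x))=\Psi(x,u(x),Du(x)).
\]
By \eqref{mink}, $u$ is admissible at $x$ and satisfies the equation there.
\end{proof}

\end{document}
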